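\documentclass[12pt]{amsart}

\newcommand{\cyl}[1]{\mathrm{Cyl}(#1)}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}

\begin{document}
\title[Random colourings and length compactness]
{Random colourings and length compactness for automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Francaviglia's length compactness
theorem: only finitely many outer automorphisms of a free group have
length below a given bound. By recolouring a ball of the Cayley graph at
random, we show that in rank $k$ an outer automorphism of length $L$ has
a representative sending each generator to a word of at most $2kL$
letters. The constant $2k$ is optimal up to a factor of two.
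\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper compares the average amount by which an automorphism $\Phi$
of a free group $F$ stretches words with the amount by which it
stretches the generators. Fix a free basis $\Sigma$ of $F$, with $k\geq2$
elements. The average is measured by the \emph{length} $L(\Phi)$
(Definition~\ref{defL}), also known as the generic stretching
factor~\cite{KKS,Kap06}. It depends only on the class
$[\Phi]\in\Out(F)$. We give a new proof of the main theorem
of~\cite{Fra}.

\begin{teo}[Length compactness theorem]\label{main}
For every real number $M$, only finitely many classes $[\Phi]\in\Out(F)$
have $L(\Phi)<M$. Hence any sequence of automorphisms has a subsequence
$\Phi_n$ for which exactly one of the following holds:
\begin{itemize}
\item for suitable $v_n\in F$, the automorphism
$x\mapsto v_n\Phi_n(x)v_n^{-1}$ does not depend on $n$;
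\item $L(\Phi_n)\to\infty$.
\end{itemize}
\end{teo}

We prove it in the following effective form, where $|\cdot|$ is the word
length and $\|\cdot\|$ is the cyclically reduced length.

\begin{teo}\label{bound}
Every class $[\Phi]\in\Out(F)$ contains an automorphism $\Psi$ with
$$|\Psi(a)|\leq 2k\,L(\Phi)\qquad\text{for all }a\in\Sigma.$$
In particular, $\|\Phi(w)\|\leq 2k\,L(\Phi)\,\|w\|$ for all $w\in F$.
\end{teo}

The idea is to colour each vertex $v$ of the Cayley graph with the first
letter of $\Phi(v)$. Then $L(\Phi)$ is the measure of the set of
geodesics whose two ends have different colours. Now let the vertices of
a large ball, from the outside inwards, each copy the colour of a random
child. On average, at most $2kL(\Phi)$ edges are left with endpoints of
different colours, and the number of these edges controls cyclically
reduced lengths.

As in~\cite{Fra}, Theorem~\ref{main} gives the discreteness conjectured
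by I.~Kapovich.

\begin{cor}\label{discrete}
The values of $L$ form a discrete subset of $\mathbb R$.
\end{cor}

Theorem~\ref{bound} also bears on a question of Kapovich and Lustig. Set
$$\Lambda(\Phi)=\sup_{w\neq1}\frac{\|\Phi(w)\|}{\|w\|},\qquad
\rho_k=\inf_{\Phi\in\Aut(F)}\frac{L(\Phi)}{\Lambda(\Phi)}.$$
In~\cite{KL15} they prove that $\rho_k>0$ and $\rho_k=O(1/k)$, and they
ask for explicit bounds.

\begin{cor}\label{rho}
For all $k\geq2$ we have $\frac1{2k}\leq\rho_k\leq\frac1k$.
\end{cor}

Let us compare the argument with earlier ones. The proof in~\cite{Fra}
takes a weak limit of currents, studies its atoms, and normalises the
action on the boundary by a barycentre argument. Kapovich and
Lustig~\cite{KL10} extended the theorem to all currents of full support.
They use the compactification of Outer space, the continuity of the
intersection form on it, and a description of the zeros of that form.
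The same tools give $\rho_k>0$ in~\cite{KL15}, and the intersection form
is used again in~\cite{Kap26} to make the estimate uniform near a
filling current. Recently Fujiwara and Tanaka~\cite{FT} proved, for a
wide class of actions on hyperbolic spaces, a quantitative lower bound
for the drift of a random walk in terms of joint minimal displacement.
Applied to the simple random walk, this gives another route to
Theorem~\ref{main}. It relies on a construction of Schottky sets and on
Gou\"ezel's pivotal time technique.

The proof below is a count in a finite tree, followed by two short
lemmas on words. Apart from the definition of $L$, it needs no earlier
result. Some of its ingredients are familiar. Passing through bounds on
cyclically reduced lengths is also the plan of~\cite{Fra}. Counting the
vertices whose colour changes under a translation, and taking powers to
forget a finite modification, are standard for almost invariant
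(commensurated) sets; see~\cite{Cor}. Lemma~\ref{conj} is a version of
the known fact that words of length at most two control displacement in
a tree; compare~\cite[Proposition~3.15]{FM} and~\cite{BF}. The step that
we have not found in the literature is Lemma~\ref{recolour}, a
first-moment argument with a copying rule of voter-model type.

In the last section we adapt that lemma to the other currents treated
in~\cite{Fra}.

\section{Notation}

The following conventions hold throughout.
\begin{itemize}
\item $F$ is free of rank $k\geq2$ with basis $\Sigma$, and
$A=\Sigma\cup\Sigma^{-1}$. (In rank one $\Aut(F)$ is finite, so
Theorem~\ref{main} is trivial.) Elements of $F$ are freely reduced words
in $A$. Note that $|w^j|\geq j\|w\|$ for $j\geq1$.

\item The \emph{Cayley graph} is the tree with vertex set $F$ and one
edge $\{v,va\}$ for each $(v,a)\in F\times\Sigma$. The oriented segment
from $y$ to $z$ is $[y,z]$; it has $|y^{-1}z|$ edges. A \emph{child} of
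$v$ is a neighbour of $v$ of length $|v|+1$. Every vertex has at least
$2k-1$ children.

\item $\partial F$ is the space of \emph{rays}, that is, of
right-infinite reduced words, and $\cyl v$ is the set of rays beginning
with $v$.

\item $\partial^2F$ is the space of ordered pairs of distinct rays, or
equivalently of oriented bi-infinite geodesics. For $y\neq z$, the
geodesics containing $[y,z]$, with its orientation, form the set
$\cyl{[y,z]}$. If moreover $|y|=|z|$, then
$\cyl{[y,z]}=\cyl y\times\cyl z$.

\item $B\subset\partial^2F$ is the set of geodesics through $1$. A pair
of rays lies in $B$ exactly when their first letters differ.
\end{itemize}

\section{Definitions and preliminary facts}

We first recall the definition of length from~\cite{Fra}. Each
automorphism $\Phi$ extends to a homeomorphism of
$F\cup\partial F$~\cite{Coo}. Thus the image of a ray is the limit of
the images of its initial segments, and $\Phi$ acts on $\partial^2F$.

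\begin{defi}[Currents and length]\label{defL}
A \emph{current} is a locally finite, $F$-invariant, non-negative Borel
measure on $\partial^2F$. The \emph{uniform current} $\eta_A$ is given by
$$\eta_A(\cyl{[y,z]})=\frac1{2k(2k-1)^{|y^{-1}z|-1}}.$$
The \emph{length} of $\Phi\in\Aut(F)$ is $L(\Phi)=\eta_A(\Phi^{-1}(B))$.
\end{defi}

Since $\eta_A$ is $F$-invariant, composing $\Phi$ with an inner
automorphism does not change $L(\Phi)$.

\begin{defi}[Colourings]
A \emph{colouring} is a map $c:F\to A\cup\{*\}$. An edge is \emph{mixed}
if its endpoints have different colours, and $m(c)$ is the number of
mixed edges. For $w\in F$ we put
$$N_c(w)=\#\{v\in F: c(v)\neq c(vw)\}.$$
\end{defi}

If $c(v)\neq c(vww')$, then $c(v)\neq c(vw)$ or $c(vw)\neq c(vww')$.
This gives the first of the following formulas. The second is immediate
from the definitions.
\begin{equation}\label{N}
N_c(ww')\leq N_c(w)+N_c(w'),\qquad m(c)=\sum_{a\in\Sigma}N_c(a).
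\end{equation}

\section{Proofs of the main results}\label{proofs}

Fix $\Phi\in\Aut(F)$. From now on, $c(v)$ is the first letter of
$\Phi(v)$ for $v\neq1$, and $c(1)=*$. A \emph{recolouring} is a
colouring that differs from $c$ at finitely many vertices. The proof of
Theorem~\ref{bound} has three steps.

\smallskip
\noindent\emph{Step 1.} For every recolouring $c'$, the function
$N_{c'}$ bounds the cyclically reduced lengths of images under $\Phi$
(Lemma~\ref{count}).

\smallskip
\noindent\emph{Step 2.} Some recolouring has at most $2kL(\Phi)$ mixed
edges (Lemma~\ref{recolour}).

\smallskip
\noindent\emph{Step 3.} A conjugation turns bounds on cyclically reduced
lengths into bounds on word lengths (Lemma~\ref{conj}).

\begin{lemma}\label{count}
Let $w\neq1$. Then $N_c(w)=|\Phi(w)|+1$, and
$\|\Phi(w)\|\leq N_{c'}(w)$ for every recolouring $c'$.
\end{lemma}

\begin{proof}
We have $c(v)\neq c(vw)$ exactly when the segment
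$[\Phi(v),\Phi(v)\Phi(w)]$ contains $1$, that is, when $\Phi(v)^{-1}$ is
one of the $|\Phi(w)|+1$ vertices of $[1,\Phi(w)]$. Since $\Phi$ is a
bijection, the first claim follows.

If $c'$ differs from $c$ at $r$ vertices, then $N_c\leq N_{c'}+2r$. By
the first claim and~\eqref{N}, for all $j\geq1$,
$$j\|\Phi(w)\|\leq|\Phi(w^j)|\leq N_c(w^j)\leq N_{c'}(w^j)+2r
\leq jN_{c'}(w)+2r.$$
Divide by $j$ and let $j\to\infty$.
\end{proof}

In particular $m(c)$ is finite. Choose $R\geq1$ so that all mixed edges
of $c$ lie in the ball of radius $R$ about $1$. If $|y|=R$, then all
words beginning with $y$ have colour $c(y)$, so $\Phi$ maps every ray in
$\cyl y$ to a ray with first letter $c(y)$. Therefore $\Phi^{-1}(B)$ is
the disjoint union of the sets $\cyl y\times\cyl z=\cyl{[y,z]}$, where
$(y,z)$ runs over
$$P=\{(y,z): |y|=|z|=R,\ c(y)\neq c(z)\}.$$
Taking measures, we get
\begin{equation}\label{L}
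2k\,L(\Phi)=\sum_{(y,z)\in P}\Big(\frac1{2k-1}\Big)^{|y^{-1}z|-1}.
\end{equation}
The exponent is the number of interior vertices of $[y,z]$. This lets us
read the terms of the sum as probabilities.

\begin{lemma}\label{recolour}
There is a recolouring $c'$ with $m(c')\leq 2k\,L(\Phi)$.
\end{lemma}

\begin{proof}
Let each vertex of length less than $R$ choose one of its children,
uniformly and independently. Starting from a vertex $v$ with $|v|\leq R$
and following the choices, we reach a vertex $v^*$ of length $R$. Put
$c'(v)=c(v^*)$ for $|v|<R$, and $c'(v)=c(v)$ for $|v|\geq R$. All mixed
edges of $c'$ lie in the ball of radius $R$. An edge of this ball, from
a vertex $v$ to its child $u$, is mixed exactly when $(v^*,u^*)\in P$.

Fix $(y,z)\in P$, and suppose that $(v^*,u^*)=(y,z)$ for such an edge.
Since $y\neq z$, the vertex $v$ did not choose $u$. So $v$ is the
longest common initial segment of $y$ and $z$, and $u$ is its child
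towards $z$. Thus the pair $(y,z)$ determines the edge. Moreover, every
interior vertex of $[y,z]$ has made a prescribed choice: those from $v$
down to $y$ chose the next vertex towards $y$, and those from $u$ down
to $z$ chose the next vertex towards $z$. Each such choice has
probability at most $1/(2k-1)$.

Hence $(y,z)$ accounts for at most one mixed edge, and does so with
probability at most $(2k-1)^{-(|y^{-1}z|-1)}$. Summing over $P$ and
using~\eqref{L}, we see that the expected value of $m(c')$ is at most
$2kL(\Phi)$. Some outcome does not exceed the expected value.
\end{proof}

\begin{lemma}\label{conj}
Suppose that $\|\Phi(a)\|\leq K$ and $\|\Phi(ab)\|\leq K$ for all
distinct $a,b\in\Sigma$. Then some $\Psi\in[\Phi]$ has $|\Psi(a)|\leq K$
for all $a\in\Sigma$.
\end{lemma}

\begin{proof}
Choose $\Psi\in[\Phi]$ minimising $\sum_{a\in\Sigma}|\Psi(a)|$, and fix
$a\in\Sigma$. If $\Psi(a)$ is cyclically reduced, then
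$|\Psi(a)|=\|\Phi(a)\|\leq K$.

Otherwise $\Psi(a)$ begins with a letter $x$ and ends with $x^{-1}$. The
map $g\mapsto x^{-1}gx$ shortens $\Psi(a)$, and it does not lengthen any
word that begins with $x$ or ends with $x^{-1}$. By minimality, there is
$b\in\Sigma$ such that $\Psi(b)$ neither begins with $x$ nor ends with
$x^{-1}$. Then $b\neq a$, and the product $\Psi(a)\Psi(b)$ is cyclically
reduced as written. So $|\Psi(a)|\leq\|\Phi(ab)\|\leq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Take $c'$ as in Lemma~\ref{recolour}. For distinct $a,b\in\Sigma$,
Lemma~\ref{count} and~\eqref{N} show that $\|\Phi(a)\|$ and
$\|\Phi(ab)\|$ are both at most
$$N_{c'}(a)+N_{c'}(b)\leq m(c')\leq 2k\,L(\Phi).$$
Lemma~\ref{conj} now provides $\Psi$. The last assertion follows by
applying $\Psi$, letter by letter, to a cyclically reduced conjugate
of~$w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{discrete}]
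By Theorem~\ref{bound}, each class of length less than $M$ has a
representative mapping $\Sigma$ into the ball of radius $2kM$. There are
finitely many such maps, hence finitely many such classes. In
particular, $L$ takes finitely many values below $M$, which proves the
corollary.

If the lengths of a sequence of automorphisms are unbounded, they tend
to infinity along a subsequence. If they are bounded, some subsequence
lies in a single class of $\Out(F)$, and this is the first alternative
of the theorem. The alternatives exclude each other because $L$ is
constant on each class.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rho}]
The lower bound is the last assertion of Theorem~\ref{bound}. For the
upper bound, note that every geodesic in $\Phi^{-1}(B)$ contains a
segment $[y,z]$ with $(y,z)\in P$, and hence a mixed edge of $c$. The
geodesics crossing a given edge, in either direction, have measure
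$1/k$. So, by Lemma~\ref{count},
$$L(\Phi)\leq\frac{m(c)}k=1+\frac1k\sum_{a\in\Sigma}|\Phi(a)|.$$
Take distinct $a,b\in\Sigma$, and let $\Phi$ send $a$ to $ab^j$ and fix
the other generators. Then $L(\Phi)\leq 2+j/k$, while
$\Lambda(\Phi)\geq j+1$. Now let $j\to\infty$.
\end{proof}

\section{Generalisations}

For a current $\eta$, put $L_\eta(\Phi)=\eta(\Phi^{-1}(B))$. Length
compactness for $L_\eta$ is proved in~\cite[Section~5]{Fra} under the
two hypotheses below, with $\mu$ the frequency measure of $\eta$
(normalising $\mu$ only changes $\kappa$). Our method covers these
currents, and again gives a linear bound. We do not treat arbitrary
currents of full support, for which see~\cite{KL10}.

\begin{teo}\label{general}
Let $\eta$ be a current and $\mu$ a Borel probability measure on
$\partial F$. Suppose that there are $\beta,\kappa>0$ such that
$$\mu(aE)\geq\beta\mu(E)\qquad\text{and}\qquad
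\eta(E\times E')\geq\kappa\,\mu(E)\mu(E')$$
for all $a\in A$ and all disjoint Borel sets $E,E'\subset\partial F$.
Then there is a constant $C$ such that every class $[\Phi]$ contains an
automorphism $\Psi$ with $|\Psi(a)|\leq C\,L_\eta(\Phi)$ for all
$a\in\Sigma$. In particular, Theorem~\ref{main} holds for $L_\eta$.
\end{teo}

\begin{proof}
Lemmas~\ref{count} and~\ref{conj} do not involve the current. It is
therefore enough to find a recolouring $c'$ with
$m(c')\leq C\,L_\eta(\Phi)$.

Some cylinder $\cyl a$ with $a\in A$ has positive $\mu$-measure, and
every cylinder contains a translate of it. So the first hypothesis gives
$\delta=\min_{a\in A}\mu(\cyl a)>0$. Put $\mu_1=\mu$, and for a child
$u=va$ of $v$ put
$$\mu_u(E)=\frac{\mu(v^{-1}E\cap\cyl a)}{\mu(\cyl a)}.$$
This is a probability measure carried by $\cyl u$. If $v\neq1$ has last
letter $a$ and $E\subset\cyl v$, then
$$\beta\delta\,\mu_v(E)\leq\beta\,\mu(av^{-1}E)\leq\mu(v^{-1}E)
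\leq\sum_{u\text{ child of }v}\mu_u(E).$$
The inequality between the outer terms also holds for $v=1$, because
$\beta,\delta\leq1$. For distinct children $u',u$ of $v$, the second
hypothesis and $F$-invariance give
$$\kappa\delta^2\,\mu_{u'}(E')\mu_u(E)\leq\eta(E'\times E)
\qquad(E'\subset\cyl{u'},\ E\subset\cyl u).$$

Choose independent random rays $\xi_v$ with laws $\mu_v$, and let
$c'(v)$ be the first letter of $\Phi(\xi_v)$. Then $c'(v)=c(v)$ for
$|v|\geq R$, so $c'$ is a recolouring. The edge from $v$ to its child
$u$ is mixed with probability
$$p(v,u):=(\mu_v\times\mu_u)(\Phi^{-1}(B)).$$
We have $p(u,u)\leq2p(u',u)$ for any $u'$: if two letters differ, one of
them differs from any given third letter. Hence, with $u'$ running over
the children of $v$,
\begin{align*}
p(v,u)&\leq\frac1{\beta\delta}\sum_{u'}p(u',u)
\leq\frac3{\beta\delta}\sum_{u'\neq u}p(u',u)\\
&\leq\frac3{\beta\kappa\delta^3}\sum_{u'\neq u}
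\eta\Big(\Phi^{-1}(B)\cap\big(\cyl{u'}\times\cyl u\big)\Big).
\end{align*}
The last step uses that each intersection is a finite disjoint union of
products of cylinders. As $(u',u)$ runs over all ordered pairs of
distinct children of a common vertex, the sets $\cyl{u'}\times\cyl u$
partition $\partial^2F$. Summing over all edges, we find that the
expected value of $m(c')$ is at most $C\,L_\eta(\Phi)$, with
$C=3/(\beta\kappa\delta^3)$.
\end{proof}

\end{document}
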